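\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fgl}{\mathfrak{gl}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\eps}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\Large\bf A short proof of the tensor product decomposition\\[1.5mm]
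for extremal weight crystals\\[1.5mm]
of types $B_{\infty}$, $C_{\infty}$, and $D_{\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Naito and Sagaki that decomposes the
tensor product of two extremal weight crystals of nonnegative levels in types
$B_{\infty}$, $C_{\infty}$, and $D_{\infty}$. The connected components are
parametrized by dominant paths of finite rank that satisfy a positivity
condition. Such a path passes from one rank to the next by repeating one of
its coordinates. This replaces the four separate arguments of the original
proof, and removes its dependence on character formulas.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

Let $\Fg$ be an infinite rank affine Lie algebra, with integral weight lattice
$P$. To each $\lambda\in P$, Kashiwara \cite{Kas94} attached an extremal
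weight $U_q(\Fg)$-module and its crystal basis $\CB(\lambda)$. Tensor products
of these crystals were decomposed by Kwon \cite{Kw09}, \cite{Kw11} in types
$A_{+\infty}$ and $A_{\infty}$, and the crystals corresponding to level zero
were studied by Lecouvey \cite{Lec} in types $A_{+\infty}$, $B_{\infty}$,
$C_{\infty}$, and $D_{\infty}$. In the last three types, Naito and Sagaki
\cite{NS} identified $\CB(\lambda)$ with the crystal $\BB(\lambda)$ of
Lakshmibai-Seshadri (LS) paths of shape $\lambda$, and they decomposed
$\BB(\lambda)\otimes\BB(\mu)$ for all $\lambda$, $\mu$ of nonnegative levels.
Heo \cite{Heo} later used their decomposition as an input in describing the
Grothendieck ring. We know of no second proof of it.

The proof in \cite{NS} consists of four different arguments, according as each
of $\lambda$ and $\mu$ is dominant or has level zero. The hardest case is that
of dominant $\lambda$ and level zero $\mu$. There an injection is constructed
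between sets of maximal elements in consecutive ranks, and its surjectivity is
obtained by counting. The count occupies \cite[\S5]{NS}: it uses Koike's
character formulas \cite{Ko97}, \cite{Ko98}, separately for each type and for
integral and half-integral levels, and a stability property of signed sums of
Littlewood-Richardson coefficients. In this paper we derive all four cases from
one statement about paths, whose proof takes about a page and is the same in
all three types.

We now describe the argument. A weight is an eventually constant sequence, and
its level is the eventual value. Call a path \emph{$s$-positive} if each of its
coordinates with index at least $s$ grows at least as fast as its level. Every
element of $\BB(\lambda)\otimes\BB(\mu)$ is $s$-positive for some $s$, and the
raising operators preserve this property. If an $s$-positive path is dominant
in a sufficiently large rank, then its $s$-th coordinate equals its level at
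all times, by the pigeonhole principle. Repeating this coordinate gives a
dominant path in the next rank. The operation is reversible, and it is a
composite of Kashiwara operators. It follows that the $s$-positive dominant
paths of one fixed rank parametrize the connected components that contain an
$s$-positive path (Theorem~\ref{thm:rule}).

The four cases are obtained by inspecting the positivity condition; in the
hardest case, it holds automatically for a suitable $s$. Combining them, we
recover the main theorem of \cite{NS} (Theorem~\ref{thm:general}): the
multiplicity of $\BB(\nu)$ in $\BB(\lambda)\otimes\BB(\mu)$ is
\[
m_{\lambda,\mu}^{\nu}=\sum_{\xi}
m_{\lambda^{+},\mu^{0}}^{\xi}\,
\LR_{\lambda^{0},\xi^{0}}^{\nu^{0}}\,
m_{\xi^{+},\mu^{+}}^{\nu^{+}}.
\]
Here $\lambda^{+}$ is a dominant weight and $\lambda^{0}$ a partition, both
attached to $\lambda$, and $\LR$ denotes a Littlewood-Richardson coefficient.
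The two outer factors are tensor product multiplicities in an explicitly given
finite rank. Our bound on that rank is at least as good as the one in
\cite{NS}.

Several ideas are taken from earlier work. The material of \S\ref{sec:path} is
a condensed form of \cite[\S3]{NS}, and the assembly of the four cases in
\S\ref{subsec:general} follows \cite[\S4.5]{NS}. For dominant $\lambda$ and
level zero $\mu$, the injection of \cite[\S4.3]{NS} already uses the first
direction of a path, and lowers the rank by moving a vanishing coordinate to
the end. Kleber and Viswanath \cite{KV} used paths to compare tensor product
multiplicities as a string of a Dynkin diagram is lengthened; their hypotheses
exclude types $B$, $C$, $D$, and extensions under conditions on the weights are
due to Viswanath \cite{V} and Webster \cite{W}. What is added here is the
positivity condition, which singles out the components of finite rank that
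persist in the limit, and under which the change of rank can be performed
inside the crystal in both directions. No result of these papers is assumed
below.

The plan of the paper is the following. In \S\ref{sec:notation} we fix
notation. In \S\ref{sec:path} we recall LS paths and prove that
$\CB(\lambda)\cong\BB(\lambda)$. In \S\ref{sec:decomp} we prove
Theorem~\ref{thm:rule} and deduce the decompositions. Finally, in
\S\ref{sec:LR}, on which the preceding sections do not depend, we express the
multiplicities of finite rank in terms of Littlewood-Richardson coefficients.

\section{Basic notation for weights and crystals.}
\label{sec:notation}

\subsection{Roots and integral weights.}

From now on $\Fg$ is of type $B_{\infty}$, $C_{\infty}$, or $D_{\infty}$, with
index set $I=\BZ_{\ge0}$. We write $[n]=\{0,\dots,n\}$ and
$[1,n]=\{1,\dots,n\}$. The letters $m$, $n$, $N$ always denote integers
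$\ge3$.

The lattice $P$ consists of the eventually constant sequences
$\lambda=\sum_{j\ge0}\lambda^{(j)}\eps_j$ whose terms all lie in $\BZ$ or, in
types $B_{\infty}$ and $D_{\infty}$, all lie in $\frac12+\BZ$. The eventual
value $L_x$ of $x\in\BR\otimes P$ is its \emph{level}. We set
\[
d_j(x):=x^{(j)}-L_x \qquad (j\ge0).
\]
These linear functions take integer values on $P$. We say that $x$ is
\emph{supported in $[n]$} if $d_j(x)=0$ for all $j>n$, and we let $p(x)$ be the
least $p\ge0$ such that $d_j(x)=0$ for all $j\ge p$. Denote by $P_+$ the set of
dominant weights in $P$, and by $E$ the set of those of level zero.

The simple roots are $\alpha_i=\eps_i-\eps_{i-1}$ for $i\ge1$, and
$\alpha_0=\eps_0$, $2\eps_0$, $\eps_0+\eps_1$ in types $B_{\infty}$,
$C_{\infty}$, $D_{\infty}$, respectively. We write $h_i$ for the simple coroots
and $r_i$ for the simple reflections. For $i\ge1$, the reflection $r_i$
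exchanges the coordinates $i-1$ and $i$, and
$\pair{x}{h_i}=d_i(x)-d_{i-1}(x)$. The set $\Delta^+$ of positive roots
consists of the $\eps_i\pm\eps_j$ with $i>j$, together with the $\eps_j$ in
type $B_{\infty}$ and the $2\eps_j$ in type $C_{\infty}$. The Weyl group $W$
consists of the signed permutations that affect finitely many coordinates, with
an even number of sign changes in type $D_{\infty}$.

For $J=[n]$ or $[1,n]$, let $\Fg_J$ be the corresponding Levi subalgebra, which
contains the whole Cartan subalgebra. Let $W_J$ be its Weyl group and
$\Delta^+_J$ its set of positive roots. We call $x$ \emph{$J$-dominant} if
$\pair{x}{h_i}\ge0$ for all $i\in J$. Thus $x$ is $[n]$-dominant if and only if
\begin{equation}\label{eq:dom}
\begin{cases}
0\le x^{(0)}\le x^{(1)}\le\dots\le x^{(n)}
 &\text{in types $B_{\infty}$, $C_{\infty}$},\\
|x^{(0)}|\le x^{(1)}\le\dots\le x^{(n)}
 &\text{in type $D_{\infty}$}.
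\end{cases}
\end{equation}
For $\lambda\in P$, let $\lambda_J$ be the $J$-dominant element of
$W_J\lambda$, and let $V_J(\lambda)$ be the irreducible $U_q(\Fg_J)$-module of
highest weight $\lambda_J$. For $[n]$-dominant $\nu$ we put
\[
c_{\lambda,\mu}^{\nu}(n):=
[V_{[n]}(\lambda)\otimes V_{[n]}(\mu):V_{[n]}(\nu)].
\]

\subsection{Weyl group orbits of nonnegative level.}

Let $\Par$ be the set of partitions
$\rho=(\rho^{(0)}\ge\rho^{(1)}\ge\cdots)$, regarded as a subset of $E$, and let
$|\rho|$ be the sum of the parts. Then $p(\rho)\le|\rho|$, and
$\rho_{[n]}=\sum_{j\le n}\rho^{(j)}\eps_{n-j}$ for $n\ge p(\rho)$.

Suppose that $\lambda\in P$ has level $L\ge0$. For large $n$, the weight
$\lambda_{[n]}$ lists in increasing order the absolute values $|\lambda^{(j)}|$
smaller than $L$, then a run of entries $L$, and then the absolute values
larger than $L$; in type $D_{\infty}$ the first entry may carry a minus sign.
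Increasing $n$ only lengthens the run. Hence there are unique
$\lambda^+\in P_+$ and $\lambda^0\in\Par$ such that
\begin{equation}\label{eq:pair}
\lambda_{[n]}=\lambda^{+}+(\lambda^{0})_{[n]}\qquad\text{for all large $n$},
\end{equation}
and $W\lambda\mapsto(\lambda^+,\lambda^0)$ is a bijection from the set of
orbits of nonnegative level onto $P_+\times\Par$. The nonzero parts of
$\lambda^0$ are the positive numbers among the $|\lambda^{(j)}|-L$. Therefore
\begin{equation}\label{eq:bound}
\sum_{j\ge0}\max\{d_j(\xi),0\}\le|\lambda^0|
\qquad\text{for all $\xi\in W\lambda$}.
\end{equation}
If $\lambda\in E$, then $\lambda^+=0$ and $\lambda^0\in W\lambda$. If
$\lambda\in P_+$, then $\lambda^+=\lambda$ and $\lambda^0=0$, so that
$d_j(\xi)\le0$ for all $j$ and all $\xi\in W\lambda$.

\begin{lem}\label{lem:orbit}
Let $\lambda\in P$ have nonnegative level and be supported in $[n]$, and
suppose that $d_j(\lambda)=0$ for some $j\le n$. Then $W_{[n]}\lambda$ is the
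set of elements of $W\lambda$ supported in $[n]$.
\end{lem}

\begin{proof}
If $\xi\in W\lambda$ is supported in $[n]$, then $\xi$ and $\lambda$ differ by
a signed permutation of the coordinates in $[n]$. In type $D_{\infty}$ we must
make the number of sign changes even. This is possible if one of these
coordinates is zero. Otherwise $L_\lambda>0$ and no coordinate of $\lambda$
vanishes; the number of sign changes is then even, because the parity of the
number of negative coordinates is constant on $W\lambda$. The other inclusion
is clear.
\end{proof}

\subsection{Normal crystals.}

We denote the Kashiwara operators by $e_i$ and $f_i$. The
\emph{$[n]$-component} of an element of a crystal is its connected component
for the operators with $i\in[n]$. An element is \emph{$J$-maximal} if it is
killed by $e_i$ for all $i\in J$, and \emph{maximal} if it is killed by all
$e_i$.

A crystal is \emph{normal} if, for every $n$, each $[n]$-component is
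isomorphic to the crystal basis of some $V_{[n]}(\nu)$. Such a component has
exactly one element of each weight in $W_{[n]}\nu$. It has a unique
$[n]$-maximal element, which is reached from any other element by operators
$e_i$, $i\in[n]$. We use the tensor product rule of \cite{Kas91}: the operators
$e_i$ and $f_i$ act on one of the two factors of $b_1\otimes b_2$, and
\begin{equation}\label{eq:tensor}
\ve_i(b_1\otimes b_2)=
\max\bigl\{\ve_i(b_1),\ \ve_i(b_2)-\pair{\wt b_1}{h_i}\bigr\}.
\end{equation}
Tensor products of normal crystals are normal. The multiplicity of an
irreducible module in $V_J(\lambda)\otimes V_J(\mu)$ is the number of
$J$-maximal elements of the corresponding weight in the tensor product of the
crystal bases.

\section{Path model for extremal weight crystals.}
\label{sec:path}

\subsection{Lakshmibai-Seshadri paths.}

A \emph{raising step} is a passage $\zeta\mapsto r_\beta\zeta$, where
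$\beta\in\Delta^+$ and $\pair{\zeta}{\beta^\vee}<0$. For $\lambda\in P$ and
$\xi,\xi'\in W\lambda$, write $\xi>\xi'$ if a nonempty sequence of raising
steps leads from $\xi$ to $\xi'$.

\begin{dfn}[{\cite[\S4]{Li95}}]
An \emph{LS path of shape $\lambda$} is a path $\pi:[0,1]\to\BR\otimes P$ with
$\pi(0)=0$ and with constant velocity $\xi_u$ between the times $a_{u-1}$ and
$a_u$, where $\xi_1>\dots>\xi_l$ lie in $W\lambda$ and $0=a_0<\dots<a_l=1$ are
rational. It is required that, for each $u<l$, one can pass from $\xi_u$ to
$\xi_{u+1}$ by raising steps $\zeta\mapsto r_\beta\zeta$ that are covering
relations and satisfy $a_u\pair{\zeta}{\beta^\vee}\in\BZ$. We call
$\xi_1,\dots,\xi_l$ the \emph{directions} of $\pi$, and set $\wt\pi=\pi(1)$.
\end{dfn}

Let $\BB(\lambda)$ be the set of these paths. It depends only on $W\lambda$,
and contains the straight path $\pi_\xi(t)=t\xi$ for each $\xi\in W\lambda$.
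Define $\BB_J(\lambda)$ in the same way with $W_J$ and $\Delta_J^+$. A raising
step adds a positive multiple of a positive root, so a sequence of raising
steps between two elements of $W_J\lambda$ uses only roots in $\Delta_J^+$.
Hence
\begin{equation}\label{eq:BJ}
\BB_J(\lambda)=\{\pi\in\BB(\lambda)\mid
\text{all directions of $\pi$ lie in $W_J\lambda$}\},
\end{equation}
and $\BB(\lambda)$ is the increasing union of the $\BB_{[n]}(\lambda)$.

Littelmann's root operators $e_i$, $f_i$, whose definition does not involve
$J$, make $\BB_J(\lambda)$ into a crystal \cite[\S\S1, 2, 4]{Li95}. We need
three facts about them. The first two are contained in the same reference, and
the third is \cite[Corollary~6.4.27]{J} or \cite[Theorem~4.1]{Kas96}.
\begin{itemize}
\item[(L1)] $\ve_i(\pi)=-\min_t\pair{\pi(t)}{h_i}$.
\item[(L2)] If $e_i\pi$ (resp., $f_i\pi$) is nonzero, then it is obtained from
$\pi$ by applying $r_i$ to the velocity on some intervals on which
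$\pair{\pi(t)}{h_i}$ is strictly decreasing (resp., increasing), and keeping
the velocity elsewhere.
\item[(L3)] $\BB_J(\lambda)$ is isomorphic to the crystal basis of
$V_J(\lambda)$.
\end{itemize}
By (L3), the union $\BB(\lambda)$ is a connected normal crystal.

We identify $b=\pi\otimes\eta\in\BB(\lambda)\otimes\BB(\mu)$ with the
concatenation of $\pi$ and $\eta$, defined by $b(t)=\pi(t)$ and
$b(1+t)=\pi(1)+\eta(t)$ for $0\le t\le1$. Its directions are those of $\pi$ and
of $\eta$. By the tensor product rule, (L1) and (L2) hold for $b$ as well. In
particular,
\begin{equation}\label{eq:max}
\text{$b$ is $[n]$-maximal}\iff
\text{$b(t)$ is $[n]$-dominant for all $t$}.
\end{equation}
For $w\in W$, we write $wb$ for the path $t\mapsto w(b(t))$.

\begin{lem}\label{lem:mono}
Let $b\in\BB(\lambda)\otimes\BB(\mu)$. If $\pair{b(t)}{h_i}$ is a monotone
function of $t$, then $r_ib$ belongs to the $i$-string through $b$.
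\end{lem}

\begin{proof}
Suppose that the function decreases weakly from $0$ to $-a$. Then $e_i^ab$ is
nonzero by (L1). By (L2), its velocity at each time is that of $b$ or the
reflection of it. Since $\pair{\wt e_i^ab}{h_i}=a$, every velocity not fixed by
$r_i$ has been reflected, that is, $e_i^ab=r_ib$. If the function increases
weakly from $0$ to $a$, then $\ve_i(b)=0$ and $\varphi_i(b)=a$, and the same
reasoning gives $f_i^ab=r_ib$.
\end{proof}

\subsection{Identification with the crystal basis.}

\begin{lem}\label{lem:recog}
Let $C$ be a connected normal crystal, and let $b\in C$ have weight $\nu$. If
the $[n]$-component of $b$ has highest weight $\nu_{[n]}$ for all large $n$,
then $C\cong\BB(\nu)$.
\end{lem}

\begin{proof}
For large $n$, (L3) gives an isomorphism $\Phi_n$ from the $[n]$-component of
$b$ onto $\BB_{[n]}(\nu)$. It sends $b$ to $\pi_\nu$, the only element of
weight $\nu$. As $b$ generates this component, $\Phi_{n+1}$ extends $\Phi_n$.
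The union of the $\Phi_n$ is an isomorphism $C\to\BB(\nu)$.
\end{proof}

We recall the description of $\CB(\lambda)$ in \cite[Theorem~3.1.1,
Corollary~4.3.3, and \S8.2]{Kas94}; as in \cite{NS}, it is applied with the
infinite index set $I$. An element $b$ of a normal crystal is \emph{extremal}
if, for every $i$, each element in the orbit of $b$ under the Weyl group action
on the crystal is killed by $e_i$ or by $f_i$. Let $\CB(\pm\infty)$ be the
crystal basis of $U_q^{\mp}(\Fg)$, with generator $u_{\pm\infty}$, and let
$\CT_\lambda=\{t_\lambda\}$. Kashiwara's involution $*$ on $\CB(\pm\infty)$
extends by the rule
$(b_1\otimes t_\lambda\otimes b_2)^*=
b_1^*\otimes t_{-\lambda-\wt b_1-\wt b_2}\otimes b_2^*$, and $\CB(\lambda)$ is
the normal subcrystal
\begin{equation}\label{eq:Kas}
\CB(\lambda)=\{b\in\CB(\infty)\otimes\CT_\lambda\otimes\CB(-\infty)
\mid\text{$b^*$ is extremal}\}.
\end{equation}
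It contains $u_\lambda=u_\infty\otimes t_\lambda\otimes u_{-\infty}$. The same
construction for $\Fg_{[n]}$ gives a crystal $\CB_{[n]}(\lambda)$, which is the
crystal basis of $V_{[n]}(\lambda)$.

\begin{thm}\label{thm:isom}
For every $\lambda\in P$, we have $\CB(\lambda)\cong\BB(\lambda)$; in
particular, $\CB(\lambda)$ is connected. Moreover, $\BB(\lambda)\cong\BB(\mu)$
if and only if $\mu\in W\lambda$.
\end{thm}

\begin{proof}
The inclusions $U_q^{\mp}(\Fg_{[n]})\subset U_q^{\mp}(\Fg)$ induce inclusions
$\CB_{[n]}(\pm\infty)\subset\CB(\pm\infty)$ of crystal bases. These commute
with $*$ and with $e_i$, $f_i$ for $i\in[n]$, and their images exhaust
$\CB(\pm\infty)$. Thus the connected crystal $\CB_{[n]}(\lambda)$ is the
$[n]$-component of $u_\lambda$. An element that is extremal for $\Fg$ is
extremal for $\Fg_{[n]}$, so by \eqref{eq:Kas} every $b\in\CB(\lambda)$ lies in
$\CB_{[n]}(\lambda)$ for large $n$. Hence $\CB(\lambda)$ is connected, and
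Lemma~\ref{lem:recog} applies to $u_\lambda$.

An isomorphism $\BB(\lambda)\to\BB(\mu)$ sends $\pi_\lambda$ into some
$\BB_{[n]}(\mu)$, and so maps $\BB_{[n]}(\lambda)$ onto $\BB_{[n]}(\mu)$. This
forces $\lambda_{[n]}=\mu_{[n]}$. The converse is clear.
\end{proof}

\section{Connected components of tensor products.}
\label{sec:decomp}

Throughout this section, $\lambda,\mu\in P$ have nonnegative levels, and
\[
X:=\BB(\lambda)\otimes\BB(\mu),\qquad k:=|\lambda^0|+|\mu^0|.
\]
Let $X_n$ be the set of paths in $X$ all of whose directions are supported in
$[n]$. It is stable under $e_i$ and $f_i$ for $i\in[n]$, and $X$ is the
increasing union of the $X_n$. By Lemma~\ref{lem:orbit} and \eqref{eq:BJ},
\begin{equation}\label{eq:Xn}
X_n=\BB_{[n]}(\lambda)\otimes\BB_{[n]}(\mu)
\qquad\text{if $n\ge p(\lambda),\,p(\mu)$}.
\end{equation}

\subsection{Positive paths.}

\begin{dfn}
Let $s\ge0$. A weight $\xi$ is \emph{$s$-positive} if $d_j(\xi)\ge0$ for all
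$j\ge s$. A path $b$ is \emph{$s$-positive} if all its directions are, that is,
if $d_j(b(t))$ is weakly increasing in $t$ for all $j\ge s$. We denote by
$M(s,n)$ the set of $s$-positive $[n]$-maximal elements of $X_n$.
\end{dfn}

A path has finitely many directions, and so is $s$-positive for all large $s$.
The next theorem therefore applies to every connected component of $X$.

\begin{thm}\label{thm:rule}
Let $s\ge1$ and $n\ge s+k$. If a connected component $C$ of $X$ contains an
$s$-positive path, then $C$ contains exactly one element $b$ of $M(s,n)$, and
$C\cong\BB(\wt b)$.
\end{thm}

\begin{rem}
Positivity cannot be omitted. For $\lambda=\mu=\eps_0$, the path
$\pi_{\eps_n}\otimes\pi_{-\eps_n}\in X_n$ is $[n]$-maximal of weight $0$, but
it is not killed by $f_{n+1}$, so its component is not $\BB(0)$.
\end{rem}

The proof rests on two lemmas and a proposition.

\begin{lem}\label{lem:cone}
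A raising step takes an $s$-positive weight to an $s$-positive weight.
Consequently:

{\rm(1)} if $b\in X$ is $s$-positive, then so is every nonzero $e_ib$;

{\rm(2)} an LS path is $s$-positive if its first direction is.
\end{lem}

\begin{proof}
A raising step $\xi\mapsto r_\beta\xi$ adds a positive multiple of $\beta$ and
preserves the level. It can decrease $d_j$ only if $\beta=\eps_i-\eps_j$ with
$i>j$. In that case $d_j(r_\beta\xi)=d_i(\xi)$, which is nonnegative when
$j\ge s$. Now (1) follows from (L2), and (2) from the definition of an LS path.
\end{proof}

\begin{lem}\label{lem:gap}
If $n\ge s+k$ and $b\in M(s,n)$, then $d_s(b(t))=0$ for all $t$.
\end{lem}

\begin{proof}
Put $\nu=\wt b$. By positivity and \eqref{eq:max}, the integers $d_j(\nu)$
satisfy $0\le d_s(\nu)\le\dots\le d_n(\nu)$. Their sum is at most $k$, as we
see by integrating \eqref{eq:bound} along the two halves of $b$. There are more
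than $k$ of them, so $d_s(\nu)=0$. The weakly increasing function $d_s(b(t))$
thus begins and ends at $0$.
\end{proof}

\begin{prop}\label{prop:shift}
Let $s\ge1$ and $n\ge s+k$, and set $w=r_{s+1}r_{s+2}\cdots r_{n+1}$. Then
$b\mapsto wb$ is a bijection from $M(s,n)$ onto $M(s,n+1)$, and $wb$ lies in
the $[n+1]$-component of $b$.
\end{prop}

\begin{proof}
Suppose that $b\in X$ is $s$-positive, that $i>s$, and that $d_{i-1}$ or $d_i$
vanishes along $b$. Then $\pair{b(t)}{h_i}=d_i(b(t))-d_{i-1}(b(t))$ is
monotone. By Lemma~\ref{lem:mono}, the path $r_ib$ lies in the $i$-string
through $b$, and it is again $s$-positive. In other words, a coordinate that is
equal to the level at all times can be moved freely among the positions
$s,\dots,n+1$, without leaving the $[n+1]$-component.

Let $b\in M(s,n)$, and write $z(t)=L_{b(t)}$. By Lemma~\ref{lem:gap}, the
coordinates of $b$ are
\begin{equation}\label{eq:short}
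(b^{(0)},\dots,b^{(s-1)},\ z,\ b^{(s+1)},\dots,b^{(n)},\ z,z,\dots).
\end{equation}
Moving the coordinate $z$ from position $n+1$ down to position $s$, we obtain
the $s$-positive path $wb\in X_{n+1}$, with coordinates
\begin{equation}\label{eq:long}
(b^{(0)},\dots,b^{(s-1)},\ z,\ z,\ b^{(s+1)},\dots,b^{(n)},\ z,\dots).
\end{equation}
By \eqref{eq:dom}, a sequence \eqref{eq:short} is $[n]$-dominant if and only if
the sequence \eqref{eq:long} is $[n+1]$-dominant. Hence $wb\in M(s,n+1)$.

The map is clearly injective. Let $b'\in M(s,n+1)$. Since $b'$ also belongs to
$M(s+1,n+1)$, Lemma~\ref{lem:gap} shows that both $d_s$ and $d_{s+1}$ vanish
along $b'$. So $b'$ has the form \eqref{eq:long}. Moving its coordinate in
position $s$ up to position $n+1$, we find that $w^{-1}b'$ is an $s$-positive
element of $X$ of the form \eqref{eq:short}. Hence $w^{-1}b'\in M(s,n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
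Iterating Proposition~\ref{prop:shift}, we obtain for every $N\ge n$ a
bijection $b\mapsto b_N$ from $M(s,n)$ onto $M(s,N)$. Here $b_N$ is the
$[N]$-maximal element of the $[N]$-component of $b$, and
$\wt b_N\in W_{[N]}\wt b$.

Take an $s$-positive path in $C$, and $N\ge n$ such that it lies in $X_N$. By
Lemma~\ref{lem:cone}\,(1), the $[N]$-maximal element of its $[N]$-component
belongs to $M(s,N)$. It is therefore $b_N$ for some $b\in M(s,n)\cap C$. If
$b'$ is another element of $M(s,n)\cap C$, then $b$ and $b'$ have the same
$[N]$-component for large $N$, whence $b_N=b'_N$ and $b=b'$. Finally,
$C\cong\BB(\wt b)$ by Lemma~\ref{lem:recog}.
\end{proof}

\subsection{The case $\lambda,\,\mu\in E$.}

\begin{thm}\label{thm:EE}
If $\lambda,\mu\in E$, then
$X\cong\bigoplus_{\rho\in\Par}
\BB(\rho)^{\oplus\LR_{\lambda^0,\mu^0}^{\rho}}$.
\end{thm}

\begin{proof}
We may assume that $\lambda$ and $\mu$ are partitions. Let $s\ge1$, $n\ge s+k$,
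and $b\in M(s,n)$. Lemma~\ref{lem:gap} gives $b^{(s)}=0$, and then
\eqref{eq:dom} gives $b^{(0)}=\dots=b^{(s)}=0$. Thus $b$ is $0$-positive. By
Theorem~\ref{thm:rule}, every component of $X$ contains a $0$-positive path. So
for any fixed $n>k$ the components are parametrized by $M(1,n)$, which is the
set of $0$-positive $[n]$-maximal elements of $X_n$.

A path in $X_n$ is $0$-positive precisely when its directions have no negative
coordinates. By \eqref{eq:BJ}, these paths form the crystal
$\BB_{[1,n]}(\lambda)\otimes\BB_{[1,n]}(\mu)$, and by (L1) they are all killed
by $e_0$. Hence $M(1,n)$ is the set of $[1,n]$-maximal elements of this
crystal. By (L3), its two factors are the crystal bases of the irreducible
$U_q(\Fgl_{n+1})$-modules labelled by $\lambda$ and $\mu$. So $M(1,n)$ consists
of $\LR_{\lambda,\mu}^{\rho}$ elements of weight $\rho_{[n]}$ for each
partition $\rho$ of $k$.
\end{proof}

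\subsection{The case $\lambda\in E$, $\mu\in P_+$.}

\begin{thm}\label{thm:ED}
If $\lambda\in E$ and $\mu\in P_+$, then $X\cong\BB(\lambda_{[n]}+\mu)$ for all
large $n$. Consequently, for every $\nu\in P$ of nonnegative level,
\begin{equation}\label{eq:factor}
\BB(\nu)\cong\BB(\nu^0)\otimes\BB(\nu^+).
\end{equation}
\end{thm}

\begin{proof}
Let $s\ge1$, and let $n\ge s+k$ be so large that \eqref{eq:Xn} holds and the
coordinates $0,\dots,s$ of $\lambda_{[n]}$ vanish. Let
$\pi\otimes\eta\in M(s,n)$. By \eqref{eq:tensor}, we have
$\pi=\pi_{\lambda_{[n]}}$ and $\ve_i(\eta)\le\pair{\lambda_{[n]}}{h_i}=0$ for
$i\le s$. The directions of $\eta$ satisfy $d_j\le0$ because $\mu$ is dominant,
and hence $d_j=0$ for $j\ge s$. So $\ve_i(\eta)=0$ for $i>s$ as well, and
$\eta=\pi_\mu$.

Thus $M(s,n)$ contains no element other than
$\pi_{\lambda_{[n]}}\otimes\pi_\mu$. Since $s$ is arbitrary,
Theorem~\ref{thm:rule} shows that $X$ is connected and isomorphic to
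$\BB(\lambda_{[n]}+\mu)$. Now \eqref{eq:factor} follows from \eqref{eq:pair}.
\end{proof}

\subsection{The case $\lambda\in P_+$, $\mu\in E$.}

Let $P_+^{[m]}$ denote the set of $[m]$-dominant weights in $P$ that have
nonnegative level and are supported in $[m]$.

\begin{thm}\label{thm:DE}
Let $\lambda\in P_+$ and $\mu\in E$. If $m>p(\lambda)+2|\mu^0|$ and
$m\ge p(\mu)$, then
\[
X\cong\bigoplus_{\nu\in P_+^{[m]}}
\BB(\nu)^{\oplus c_{\lambda,\mu}^{\nu}(m)},
\]
and the multiplicity of $\BB(\nu)$ in $X$ equals $c_{\lambda,\mu}^{\nu}(m)$ for
each $\nu\in P_+^{[m]}$.
\end{thm}

\begin{proof}
Put $p=p(\lambda)$ and $s=p+k+1$. As $k=|\mu^0|$, we have $m\ge s+k$. Let
$n\ge m$, and let $\pi\otimes\eta\in X_n$ be $[n]$-maximal. By \eqref{eq:Xn}
and \eqref{eq:tensor}, we have $\pi=\pi_\lambda$ and
$\ve_i(\eta)\le\pair{\lambda}{h_i}=0$ for $p<i\le n$. By (L1), the first
direction $\xi$ of $\eta$ then satisfies
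\[
\xi^{(p)}\le\xi^{(p+1)}\le\dots\le\xi^{(n)}.
\]
Since $\xi$ is supported in $[n]$ and has at most $k$ nonzero coordinates, it
is $s$-positive. By Lemma~\ref{lem:cone}\,(2), so is $\pi_\lambda\otimes\eta$.

Therefore $M(s,n)$ consists of \emph{all} $[n]$-maximal elements of $X_n$.
Every component of $X$ contains such an element for large $n$, and hence
contains an $s$-positive path. Theorem~\ref{thm:rule}, applied to $M(s,m)$,
gives the decomposition. If $c_{\lambda,\mu}^{\nu}(m)\ne0$, then $d_s(\nu)=0$
by Lemma~\ref{lem:gap}, so by Lemma~\ref{lem:orbit} no other element of
$P_+^{[m]}$ lies in $W\nu$. The last assertion follows from this and
Theorem~\ref{thm:isom}.
\end{proof}

\begin{rem}\label{rem:compare}
In \cite[\S4.3]{NS} it is assumed that $m>p+(N_\mu+1)q$, where $p=p(\lambda)$,
$q=\max\{1,|\mu^0|,p(\mu)\}$, and $N_\mu\ge1$ is a common denominator for the
turning points of the paths in $\BB(\mu)$. This implies our hypotheses. The sum
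there is restricted to those $\nu\in P_+^{[m]}$ of level $L_\lambda$ for which
$d_j(\nu)=0$ for more than $m-p-N_\mu q$ indices $j\le m$. Every $\nu$ that
occurs has this property: the integer vector $\nu-\lambda$ is a convex
combination of elements of $W\mu$, and so has at most $|\mu^0|$ nonzero
coordinates.
\end{rem}

\subsection{The case $\lambda,\,\mu\in P_+$.}

The first assertion below is Littelmann's rule \cite{Li94}; for the second,
cf.\ \cite[Proposition~2.3.2]{Lec}.

\begin{thm}\label{thm:DD}
Let $\lambda,\mu\in P_+$. Then $X\cong\bigoplus_\eta\BB(\lambda+\wt\eta)$,
where $\eta$ runs over the paths in $\BB(\mu)$ such that $\lambda+\eta(t)$ is
dominant for all $t$. For $\nu\in P_+$, the multiplicity
$m_{\lambda,\mu}^{\nu}$ of $\BB(\nu)$ equals $c_{\lambda,\mu}^{\nu}(n)$
whenever $n\ge p(\lambda),\,p(\mu),\,p(\nu)$.
\end{thm}

\begin{proof}
Here $k=0$, and $d_j\le0$ on all directions. So three conditions on $b\in X$
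are equivalent: $b$ is $n$-positive; $d_j$ vanishes along $b$ for all $j\ge n$;
$p(\wt b)\le n$. They imply that $b\in X_n$, and that $e_i$ kills $b$ for all
$i>n$. Hence $M(n,n)$ is the set of maximal elements $b$ of $X$ with
$p(\wt b)\le n$, and also the set of $[n]$-maximal elements $b$ of $X_n$ with
$p(\wt b)\le n$.

By Theorem~\ref{thm:rule} with $s=n$ arbitrarily large, each component contains
exactly one maximal element $b$, and is isomorphic to $\BB(\wt b)$. The maximal
elements are the paths $\pi_\lambda\otimes\eta$ with $\eta$ as in the
statement. Distinct dominant weights are not $W$-conjugate, so
$m_{\lambda,\mu}^{\nu}$ is the number of maximal elements of weight $\nu$. By
the two descriptions of $M(n,n)$ and \eqref{eq:Xn}, this number is
$c_{\lambda,\mu}^{\nu}(n)$.
\end{proof}

\subsection{The general case.}
\label{subsec:general}

Let $P/W$ be a set of representatives for the $W$-orbits in $P$.

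\begin{thm}\label{thm:general}
Let $\lambda,\mu\in P$ have nonnegative levels, and let
$m>p(\lambda^+)+2|\mu^0|$. Then
\[
\BB(\lambda)\otimes\BB(\mu)\cong
\bigoplus_{\nu\in P/W}\BB(\nu)^{\oplus m_{\lambda,\mu}^{\nu}}.
\]
We have $m_{\lambda,\mu}^{\nu}=0$ if $L_\nu\ne L_\lambda+L_\mu$, and otherwise
\[
m_{\lambda,\mu}^{\nu}=\sum_{\xi\in P_+^{[m]}}
c_{\lambda^+,\mu^0}^{\xi}(m)\,
\LR_{\lambda^0,\xi^0}^{\nu^0}\,
m_{\xi^+,\mu^+}^{\nu^+}.
\]
The sum has finitely many nonzero terms, and its last factor is given by
Theorem~\ref{thm:DD}. The same decomposition holds with $\CB$ in place of
$\BB$.
\end{thm}

\begin{proof}
By \eqref{eq:factor} and Theorem~\ref{thm:DE},
\begin{align*}
X&\cong\BB(\lambda^0)\otimes\bigl(\BB(\lambda^+)\otimes\BB(\mu^0)\bigr)
\otimes\BB(\mu^+)\\
&\cong\bigoplus_{\xi\in P_+^{[m]}}
\Bigl(\BB(\lambda^0)\otimes\BB(\xi^0)\otimes\BB(\xi^+)\otimes\BB(\mu^+)
\Bigr)^{\oplus c_{\lambda^+,\mu^0}^{\xi}(m)}.
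\end{align*}
Decompose the first two factors by Theorem~\ref{thm:EE}, and the last two by
Theorem~\ref{thm:DD}. For $\rho\in\Par$ and $\chi\in P_+$, the crystal
$\BB(\rho)\otimes\BB(\chi)$ then appears
$\LR_{\lambda^0,\xi^0}^{\rho}\,m_{\xi^+,\mu^+}^{\chi}$ times in the bracket. By
\eqref{eq:factor}, it is isomorphic to $\BB(\nu)$ for the unique $\nu\in P/W$
with $(\nu^+,\nu^0)=(\chi,\rho)$. This gives the formula. All weights of $X$
have level $L_\lambda+L_\mu$, and the last assertion is
Theorem~\ref{thm:isom}.
\end{proof}

\begin{rem}
Since $m_{\lambda,\mu}^{\nu}$ is finite, Theorem~\ref{thm:rule} also expresses
it as a single count: for all sufficiently large $s$ and all $n\ge s+k$, it is
the number of paths in $M(s,n)$ whose weight lies in $W\nu$.
\end{rem}

\section{Multiplicities of finite rank in terms of
Littlewood-Richardson coefficients.}
\label{sec:LR}

In \cite{NS}, the numbers $c_{\lambda,\mu}^{\nu}(n)$ are evaluated by the
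formulas of \cite{Ko97}, \cite{Ko98}, and these can equally be substituted into
Theorem~\ref{thm:general}. For completeness, we record one formula that covers
all types and levels. It comes from the classical method of restricting
characters to $\Fgl_{n+1}$ (cf.\ \cite{BKW}), and we claim no novelty for it.

Fix $n$, and identify a $[1,n]$-dominant weight $\alpha$ with the weakly
decreasing sequence $(\alpha^{(n)},\dots,\alpha^{(0)})$. Let $S_\alpha(x)$ be
the corresponding irreducible character of $\Fgl_{n+1}$, in the variables
$x_j=e^{\eps_j}$, and write
$S_\alpha S_\beta=\sum_\kappa\LR_{\alpha,\beta}^{\kappa}S_\kappa$. These are
ordinary Littlewood-Richardson coefficients, since $\alpha$ and $\beta$ become
partitions after a constant is added to all their entries. Let $\varrho$ be the
half sum of $\Delta_{[n]}^+$, and set
\[
w\cdot\lambda=w(\lambda+\varrho)-\varrho,\qquad
W'=\{w\in W_{[n]}\mid\text{$w\varrho$ is $[1,n]$-dominant}\}.
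\]
Let $\CD$ be the set of partitions with at most $n+1$ parts, which are required
to have rows of even length in type $C_{\infty}$, and columns of even length in
type $D_{\infty}$.

\begin{prop}
Let $\lambda,\mu,\nu\in P_+^{[n]}$ and $L_\nu=L_\lambda+L_\mu$. Then
\[
c_{\lambda,\mu}^{\nu}(n)=\sum_{v,w\in W'}\sgn(vw)
\sum_{\delta\in\CD}\sum_{\kappa}
\LR_{v\cdot\lambda,\,w\cdot\mu}^{\kappa}\,\LR_{\nu,\delta}^{\kappa}.
\]
\end{prop}

\begin{proof}
Let $D=\prod(1-e^{-\beta})$, the product being over
$\beta\in\Delta_{[n]}^+\setminus\Delta_{[1,n]}^+$. Weyl's character formula,
with its terms grouped into cosets of $W_{[1,n]}$, reads
\[
D\,\ch V_{[n]}(\lambda)=\sum_{w\in W'}\sgn(w)\,S_{w\cdot\lambda}.
\]
Littlewood's identities \cite[Chapter~I, \S5, Examples~4 and~5]{Mac} state that
$D^{-1}=\sum_{\delta\in\CD}S_\delta(x^{-1})$. Hence, in each total degree,
\[
D\,\ch V_{[n]}(\lambda)\,\ch V_{[n]}(\mu)=
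\sum_{v,w\in W'}\sgn(vw)\,S_{v\cdot\lambda}(x)\,S_{w\cdot\mu}(x)
\sum_{\delta\in\CD}S_\delta(x^{-1}).
\]
The coefficient of $S_\nu$ on the left is $c_{\lambda,\mu}^{\nu}(n)$, because
$w\cdot\nu'=\nu$ with $\nu'$ an $[n]$-dominant weight forces $w=1$. On the
right, the coefficient of $S_\nu(x)$ in $S_\kappa(x)S_\delta(x^{-1})$ is
$\LR_{\nu,\delta}^{\kappa}$, and the formula follows.
\end{proof}

Since $c_{\lambda,\mu}^{\nu}(n)$ is unchanged when $\mu$ is replaced by
$\mu_{[n]}$, this expresses every factor in Theorem~\ref{thm:general} in terms
of Littlewood-Richardson coefficients.

\end{document}
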